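\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Prescribed sets of preperiodic points]{Postsingularly finite entire maps with a prescribed set of preperiodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every countable dense subset of $\C$ is the exact set of preperiodic points of a postsingularly finite entire map of order $1/2$, whose multipliers can be required to lie in any given dense set. Such maps are dense among the postsingularly finite transcendental entire maps whose Julia set is the plane. We also show that the density theorem of Buff, Gorbovickis and Huguin holds for maps of order $1/2$ with singular values in any given finite set of at least two points. The order $1/2$ is optimal in both results.
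\end{abstract}

\maketitle

\section{Introduction}

The preperiodic points and multipliers of a rational map obey strong arithmetic constraints. By Northcott's theorem~\cite{N}, a rational map of degree at least $2$ over a number field $\K$ has only finitely many preperiodic points in $\K$. By a theorem of Huguin~\cite{H}, a rational map whose multipliers all lie in a number field is a power, Chebyshev or Latt\`{e}s map. Buff, Gorbovickis and Huguin showed that neither statement extends to entire maps. Here and below, spaces of entire maps carry the topology of local uniform convergence.

\begin{theorem}[{\cite[Theorem~4]{BGH}}]
\label{theorem:BGH}
Let $E \subset \C$ be countable and dense, and let $\Lambda \subseteq \C$ be dense. Then there is a dense set of entire maps $f$ such that
\begin{equation}
\label{eq:star}
\tag{$*$}
f^{-1}(E) = E \text{, and each cycle of } f \text{ lies in } E \text{ and has its multiplier in } \Lambda .
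\end{equation}
\end{theorem}

Their result also covers Fr\'{e}chet spaces of entire maps with finer topologies. In a similar spirit, Krumm, Marques, Moreira and Trojovsk\'{y}~\cite{KMMT} prescribed the number of algebraic cycles of each period. On the other hand, rigidity persists for entire maps whose multipliers are integers of an imaginary quadratic field~\cite{BGHR}.

Condition~\eqref{eq:star} implies that the preperiodic points of $f$ lie in $E$, but it does not say which points of $E$ are preperiodic. In this article, we prescribe the set of preperiodic points exactly, and we do so within a rigid class of maps of the least possible growth. The \emph{singular values} of an entire map are the points in the closure of its set of critical and finite asymptotic values. The union of their forward orbits is the \emph{postsingular set}, and the map is \emph{postsingularly finite} if this set is finite.

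\begin{theorem}
\label{theorem:exact}
Let $E \subset \C$ be countable and dense, and let $\Lambda \subseteq \C$ be dense. Let $f_{0}$ be a postsingularly finite transcendental entire map whose Julia set is $\C$. Then $f_{0}$ is a limit of entire maps $f$ such that
\begin{itemize}
\item the set of preperiodic points of $f$ is equal to $E$,
\item all the multipliers of $f$ lie in $\Lambda$,
\item $f$ has order $1/2$,
\item $f$ is postsingularly finite, its postsingular set has no more points than that of $f_{0}$, and its Julia set is $\C$.
\end{itemize}
\end{theorem}

The postsingular set of $f_{0}(z) = 2 \pi i e^{z}$ has two points. A transcendental entire map with only one singular value is affinely conjugate to some $\lambda e^{z}$, and so has order $1$. Hence we get the following.

\begin{corollary}
\label{corollary:field}
Let $\K \subset \C$ be $\overline{\mathbb{Q}}$ or a number field not contained in $\mathbb{R}$. There is a postsingularly finite entire map of order $1/2$, with exactly two singular values and with all its multipliers in $\K$, for which a complex number is preperiodic if and only if it belongs to $\K$.
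\end{corollary}

Along the way, we show that Theorem~\ref{theorem:BGH} survives when the singular values are not allowed to move.

\begin{theorem}
\label{theorem:speiser}
Let $E$ and $\Lambda$ be as above, and let $S \subset \C$ be a finite set with at least two points. In the space of transcendental entire maps whose singular values lie in $S$, the maps of order $1/2$ that satisfy~\eqref{eq:star} are dense.
\end{theorem}

A nonconstant polynomial $p$ is the limit of the maps $p(n \sin(z/n))$, each of which has finitely many singular values. So Theorem~\ref{theorem:speiser} implies Theorem~\ref{theorem:BGH} as stated above.

\begin{remark}
These statements are sharp in several respects.
\begin{itemize}
\item A transcendental entire map with finitely many singular values is bounded on a curve tending to $\infty$, so its order is at least $1/2$ by Wiman's theorem. In particular, our results cannot hold in all the Fr\'{e}chet spaces of~\cite{BGH}.
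\item If the Julia set of a postsingularly finite transcendental map is not $\C$, the map has a superattracting cycle~\cite{EL}. All nearby maps then have an attracting cycle, so their preperiodic points are not dense.
\item One singular value is not enough. The map $\lambda e^{z}$ has infinitely many fixed points, each equal to its multiplier. Two of them satisfy $e^{z_{1} -z_{2}} = z_{1}/z_{2}$, so they are not both algebraic, by the Hermite--Lindemann theorem.
\item Real fields must be excluded. Bade\'{n}ska~\cite{Ba} proved that a transcendental entire map with finitely many singular values has a non-real multiplier.
\end{itemize}
\end{remark}

As in~\cite{BGH}, we fix values and derivatives on larger and larger finite sets. However, adding a polynomial would destroy all control of the singular values. Instead, we let the critical values of a cosine-like map jump between five positions, which an outer polynomial sends into $S$. Infinitely many such jumps solve an interpolation problem exactly (Lemma~\ref{lemma:interp}). Absorbing critical values by composition goes back to Belyi; see~\cite{DKM} for its use in dynamics. Approximation by quasiconformal modifications with fixed critical values appears in Bishop's work~\cite{Bi}.

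The main difficulty in Theorem~\ref{theorem:exact} is to make a given point preperiodic. Up to affine changes of variable, our family is totally disconnected, so Montel's theorem is not available. We rely on a quantitative form of the interpolation, and we treat separately the orbits that grow faster than a polynomial and those that do not.

We prove Theorem~\ref{theorem:speiser} in Section~\ref{section:speiser} and Theorem~\ref{theorem:exact} in Section~\ref{section:exact}.

\section{Proof of Theorem~\ref{theorem:speiser}}
\label{section:speiser}

We fix $E$ and $\Lambda$, and we assume without loss of generality that $0 \notin \Lambda$. We also fix a small absolute constant $\eps \in (0, 10^{-4})$. Given a finite set $S$, consider a number $\delta \in \C$ and a nonconstant polynomial $P$ such that
\begin{equation}
\label{eq:data}
\begin{gathered}
0 < \lvert \delta \rvert \leq \eps/3, \qquad P\left( \lbrace -1, 1, 1 \pm \delta, 1 \pm i \delta \rbrace \right) \subseteq S,\\
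\text{and the critical values of } P \text{ lie in } S .
\end{gathered}
\end{equation}
Lemma~\ref{lemma:approx} will provide such data. Two holomorphic maps \emph{agree to first order} on a set if they have the same values and derivatives there. For a polynomial $Q$, we write $g \equiv h \bmod Q$ if $(g -h)/Q$ is holomorphic near the roots of $Q$.

\subsection{A family of entire maps}

Set $G_{0}(x) = \cos(2 \pi \sqrt{x})$. For $n \geq 1$, let $U_{n}$ be the component of $\lbrace \lvert G_{0} -1 \rvert < 1 \rbrace$ containing $n^{2}$. Its diameter is comparable to $n$. We have $G_{0} = 1 +u^{2}$ with $u = i \sqrt{2} \sin(\pi \sqrt{x})$, and $u$ maps a neighborhood of $\overline{U_{n}}$, disjoint from the other $U_{j}$, conformally onto $D(0, \sqrt{2})$.

For a sequence $t = (t_{n})_{n \geq 1}$ in $\lbrace 0, \pm \delta, \pm i \delta \rbrace$, define
\[ G_{t} = G_{0} +t_{n} \left( 1 -\lvert G_{0} -1 \rvert \right) \text{ on each } U_{n}, \qquad G_{t} = G_{0} \text{ elsewhere.} \]
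On $U_{n}$, this is $G_{0}$ followed by a homeomorphism of $\overline{D(1, 1)}$ that fixes the boundary and sends $1$ to $1 +t_{n}$. The map $G_{t}$ is $(1 +\eps)$-quasiregular. A \emph{straightening} of $G_{t}$ is a quasiconformal homeomorphism $\varphi$ of $\C$ such that $G_{t} \circ \varphi^{-1}$ is entire. It exists and is unique up to postcomposition with an affine map.

Constants denoted by $C$, or implicit in $\asymp$, may depend on a lower bound for $\lvert \delta \rvert$ and on a compact set of pairs of distinct points containing $(\varphi(0), \varphi(1))$. In estimates involving $P$, they may depend on $P$. They never depend on $t$.

\begin{lemma}
\label{lemma:family}
Let $\varphi$ be a straightening of $G_{t}$. Then $\lvert \varphi(x) \rvert \asymp \lvert x \rvert$ for large $\lvert x \rvert$, and
\begin{equation}
\label{eq:holder}
C^{-1} R^{-\eps} \leq \frac{\lvert \varphi(x) -\varphi(y) \rvert}{\lvert x -y \rvert} \leq C R^{\eps} \quad \text{if } \lvert x \rvert, \lvert y \rvert \leq R \text{ and } \lvert x -y \rvert \geq 1 .
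\end{equation}
The entire map $f = P \circ G_{t} \circ \varphi^{-1}$ has order $1/2$, has no finite asymptotic value, and has its critical values in $S$. Its local degrees are at most $2 \deg P$.
\end{lemma}

\begin{proof}
The dilatation of $\varphi$ is supported on $\bigcup U_{n}$, on which $\lvert x \rvert^{-2}$ is integrable. By the length--area argument of Teichm\"{u}ller and Wittich~\cite[Chapter~V, \S 6]{LV}, $\varphi$ changes the modulus of $\lbrace 1 < \lvert x \rvert < R \rbrace$ by a bounded amount. Hence $\lvert \varphi(x) -\varphi(0) \rvert \asymp \lvert x \rvert$ for $\lvert x \rvert \geq 1$. The maps $x \mapsto \varphi(R x)/R$, $R \geq 1$, thus lie in a compact family of $(1 +\eps)$-quasiconformal maps. The H\"{o}lder estimates for them and their inverses give~\eqref{eq:holder}.

Since $\lvert G_{t} -G_{0} \rvert \leq \lvert \delta \rvert$, the order of $f$ is $1/2$. Moreover, $G_{t}$ has no finite asymptotic value, because the preimage under $G_{0}$ of a disk of radius $2 \lvert \delta \rvert$ has bounded components. The branch points of $G_{t}$ are simple, with values $-1$ and $1 +t_{n}$, and we conclude by~\eqref{eq:data}.
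\end{proof}

When a large integer $n$ is under consideration, $A \lesssim B$ means $A \leq C n^{C_{0} \eps} B$ with $C_{0}$ an absolute constant. Only finitely many values of $C_{0}$ occur, and we choose $\eps$ so that $C_{0} \eps < 10^{-3}$ for all of them.

We measure the sparseness of $t$ by
\[ \lVert t \rVert = \sup_{n \geq 1} n^{-0.35} \, \# \left\lbrace j \in [n, n +2 \sqrt{n}] : t_{j} \neq 0 \right\rbrace . \]
Let $\X$ be the set of maps $f = P \circ G_{t} \circ \varphi^{-1}$ with $\lVert t \rVert < \infty$, each given together with its pair $(t, \varphi)$. Convergence in $\X$ means termwise convergence of $t$ and local uniform convergence of $\varphi$. It implies local uniform convergence of $f$. If each term of a sequence in $\X$ is close enough to the previous one, the sequence converges to a map as in Lemma~\ref{lemma:family}, possibly with $\lVert t \rVert = \infty$.

\subsection{Moving one critical value}

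Changing one term of $t$ acts on the straightening as an interior variation in the sense of Schiffer.

\begin{lemma}
\label{lemma:site}
Let $\varphi$ be a straightening of $G_{t}$, suppose that $t_{n} = 0$, and set $\zeta = \varphi(n^{2})$. There is $w \asymp \diam \varphi(U_{n})$ with the following property. For each $a \in \C$ with $\lvert a \rvert \geq w^{2}$, one can change $t_{n}$ so that the new map has a straightening $\chi \circ \varphi$, where $\lvert \chi -\id \rvert \leq C w$ on $\C$,
\[ \chi(z) = z +\frac{\beta}{z -\zeta} +O\left( \frac{w^{3}}{\lvert z -\zeta \rvert^{2}} \right) \quad \text{for } \lvert z -\zeta \rvert \geq 24 w, \]
$\lvert \beta \rvert \leq w^{2}$ and $\lvert a -\beta \rvert \leq \lvert a \rvert -\lvert \delta \rvert w^{2}/10$.
\end{lemma}

\begin{proof}
The inverse $v$ of $u \circ \varphi^{-1}$ is univalent on $D(0, \sqrt{2})$. Set $w = \lvert v^{\prime}(0) \rvert$. By Koebe's theorems, $D(\zeta, w/4) \subseteq \varphi(U_{n}) \subseteq D(\zeta, 12 w)$.

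Replace $t_{n}$ by any $\tau$ with $\lvert \tau \rvert < 1$. In the coordinate $u$, the new map is $1 +u^{2} +\tau (1 -\lvert u \rvert^{2})$, whose Beltrami coefficient is $-\tau/(2 -\tau \bar{u}/u)$. Transport this coefficient to $\varphi(U_{n})$ and let $\chi_{\tau}(z) = z +\beta(\tau)/(z -\zeta) +\dotsb$ be the principal solution of the Beltrami equation. It is conformal outside $D(\zeta, 12 w)$. The area theorem and the standard bounds for such maps give the stated estimates on $\chi_{\tau}$, and $\lvert \beta(\tau) \rvert \leq 144 w^{2}$. By~\cite{AB}, $\beta$ is holomorphic, and $\pi \beta^{\prime}(0)$ is the integral of the $\tau$-derivative of the Beltrami coefficient:
\[ \beta^{\prime}(0) = -\frac{1}{2 \pi} \iint_{\lvert u \rvert < 1} v^{\prime}(u)^{2} \, dA(u) = -\frac{v^{\prime}(0)^{2}}{2} . \]
For $\lvert \tau \rvert = \lvert \delta \rvert$, Cauchy's estimates yield $\lvert \beta(\tau) +\tau v^{\prime}(0)^{2}/2 \rvert \leq \lvert \delta \rvert w^{2}/50$. For some $\tau \in \lbrace \pm \delta, \pm i \delta \rbrace$, the angle between $\beta(\tau)$ and $a$ is therefore less than $\pi/3$. Then $\lvert a -\beta(\tau) \rvert \leq \lvert a \rvert -\lvert \beta(\tau) \rvert/3$, as required.
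\end{proof}

\subsection{Interpolation}

Let $f \in \X$ be given by $(t, \varphi)$, let $N$ be a large integer, and let $Q$ be a polynomial of degree $k$ with at least two distinct roots. The preimages under $\varphi$ of the roots of $Q$ are called \emph{nodes}, and are counted with multiplicity. We say that $Q$ is \emph{$N$-separated} if $k \leq N^{\eps}$ and if, for each integer $n \geq N$, the disk $D(n^{2}, n^{1.6})$ contains at most one node.

Assume that this is the case. For $n \geq N$, let $Y_{n}$ be the set of integers $m \in [n, n +\sqrt{n}]$ such that $m -n$ is a multiple of $\lceil n^{0.47} \rceil$ and $D(m^{2}, n^{1.47})$ contains no node. The last requirement excludes at most one integer. Given a straightening $\varphi_{1}$ of some $G_{s}$, a map is \emph{$(n, \varphi_{1})$-small} if it has the form
\[ \psi(z) = z +\sum_{m \in Y_{n}} \frac{a_{m}}{z -\varphi_{1}(m^{2})}, \qquad \lvert a_{m} \rvert \leq n^{2.3}, \]
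with at most $N^{\eps}$ nonzero coefficients.

We produce small maps with the following formula. Let $\zeta_{1}, \dotsc, \zeta_{k}$ be distinct points at which $Q$ does not vanish, and let $L_{1}, \dotsc, L_{k}$ be their Lagrange basis polynomials. If $h$ is holomorphic near the roots of $Q$, then
\begin{equation}
\label{eq:residue}
h \equiv \sum_{j = 1}^{k} \frac{a_{j}}{z -\zeta_{j}} \bmod Q, \quad \text{where } a_{j} = -Q(\zeta_{j}) \sum_{Q(a) = 0} \Res_{a} \frac{h L_{j}}{Q} .
\end{equation}
Indeed, let $g$ be the difference of the two sides. By the residue theorem, the residues of $g L_{j}/Q$ at the roots of $Q$ add up to $0$ for each $j$. Since the $L_{j}$ span $\C[z]/(Q)$, the function $g/Q$ has no pole at these roots.

\begin{lemma}
\label{lemma:lagrange}
Suppose that $N$ is large, $n \geq N$, and $\varphi_{1}$ satisfies~\eqref{eq:holder}. Then there are $k$ points of $Y = \lbrace \varphi_{1}(m^{2}) : m \in Y_{n} \rbrace$ whose Lagrange polynomials are bounded by an absolute constant within distance $n^{1.48}$ of the arc $I = \varphi_{1}\left( [n^{2}, (n +\sqrt{n})^{2}] \right)$.
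\end{lemma}

\begin{proof}
Set $d = \diam I \gtrsim n^{1.5}$. By Koebe's theorem, the Green function of the complement of $I$ is at most an absolute constant times $\sqrt{\operatorname{dist}(z, I)/d}$. Let $p$ have degree less than $k$, with $\max_{I} \lvert p \rvert = 1$. By the Bernstein--Walsh inequality, $p = O(1)$ within distance $2 d/k^{2}$ of $I$. Hence $p^{\prime} = O(k^{2}/d)$ within distance $d/k^{2} \geq n^{1.48}$ of $I$. Each point of $I$ is at distance $\lesssim n^{1.47}$ from $Y$, so $\max_{Y} \lvert p \rvert \geq 1/2$. Now take $k$ points of $Y$ that maximize the modulus of the Vandermonde determinant. Their Lagrange polynomials are bounded by $1$ on $Y$, and the claim follows.
\end{proof}

The next lemma is our main tool.

\begin{lemma}
\label{lemma:interp}
Suppose that $\lVert t \rVert \leq M$, that $N$ is large enough in terms of $M$ and the constants above, that $Q$ is $N$-separated, and that $\psi$ is $(N, \varphi)$-small. Then there is $\tilde{f} \in \X$, given by $(\tilde{t}, \tilde{\varphi})$, such that $\tilde{t}_{n} = t_{n}$ for $n < N$, $\lVert \tilde{t} \rVert \leq M +1$, and
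\[ \tilde{\varphi} \circ \varphi^{-1} \equiv \psi \bmod Q, \qquad \tilde{f} \circ \psi \equiv f \bmod Q . \]
\end{lemma}

\begin{proof}
We modify $t$ in successive rounds, never at an index $j$ for which $\overline{U_{j}}$ contains a node. A round starts with an integer $n \geq N$, a sequence $s$, the straightening $\varphi_{1}$ of $G_{s}$ that equals $\varphi$ at $0$ and $1$, and an $(n, \varphi_{1})$-small map $\psi_{1}$ such that
\begin{equation}
\label{eq:invariant}
\psi_{1} \circ \varphi_{1} \circ \varphi^{-1} \equiv A \circ \psi \bmod Q \quad \text{for some affine map } A .
\end{equation}
It produces data of the same kind for $n^{\prime} = n +\lceil n^{0.47} \rceil$. The first round starts with $(N, t, \varphi, \psi)$.

\emph{Step 1: imitating the poles.} Treat the poles $\varphi_{1}(m^{2})$ of $\psi_{1}$ one after the other. Starting with $a = a_{m}$, run through the indices $j \in [m, m +n^{0.4}]$ with $s_{j} = 0$. At each of them, apply Lemma~\ref{lemma:site} to the current straightening and replace $a$ by $a -\beta$. Stop as soon as $\lvert a \rvert < w^{2}$. By the definition of $Y_{n}$, these sets $\overline{U_{j}}$ contain no node.

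By~\eqref{eq:holder}, we have $n \lesssim w \lesssim n$ at each step. So the round has $\lesssim n^{0.3}$ steps, which together move each point of $\C$ by $\lesssim n^{1.3}$. The use of~\eqref{eq:holder} is justified by induction on the steps: comparing values at $0$ and $n^{2}$ shows that the current straightening differs from the one normalized like $\varphi$ by an affine map whose derivative has modulus $\asymp 1$.

An interval $[l, l +2 \sqrt{l}]$ is affected by $O(l^{0.03})$ rounds, all with $n \asymp l$. Thus fewer than $l^{0.35}$ of its indices are ever changed, and $\lVert s \rVert \leq M +1$ at all times. As $n^{0.4}$ is much larger than $(M +1) n^{0.35}$, we never run out of indices.

\emph{Step 2: the remainder.} Let $\chi$ be the composition of the maps used in the round, and set $r = n^{1.46}$. Let $z$ be at distance at least $r/2$ from the poles of $\psi_{1}$. A step associated with $m$ is centered at distance $\lesssim n^{1.4}$ from $\varphi_{1}(m^{2})$. It therefore displaces the current image of $z$ by $\beta/(z -\varphi_{1}(m^{2}))$, up to an error $\lesssim n^{3.4}/r^{2}$. The numbers $\beta$ associated with $m$ add up to $a_{m}$, up to an error $\lesssim n^{2}$. Hence
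\[ \lvert \chi(z) -\psi_{1}(z) \rvert \lesssim n^{2}/r +n^{3.7}/r^{2} \lesssim n^{0.78} . \]
The closed disks of radius $r$ centered at the poles of $\psi_{1}$ are disjoint. On their boundary $\Gamma$ and outside them, $h = \psi_{1} \circ \chi^{-1} -\id$ is holomorphic and satisfies $\lvert h \rvert \lesssim n^{0.78}$. It vanishes at $\infty$.

\emph{Step 3: new poles.} Set $\varphi_{2} = \chi \circ \varphi_{1}$, and let $Q_{2}$ be the monic polynomial whose roots are the images of the nodes under $\varphi_{2}$. These roots lie outside the disks above. Choose $\zeta_{1}, \dotsc, \zeta_{k}$ by Lemma~\ref{lemma:lagrange}, applied to $n^{\prime}$ and $\varphi_{2}$. By~\eqref{eq:residue} and the residue theorem, $\psi_{1} \circ \chi^{-1}$ is congruent modulo $Q_{2}$ to
\[ \psi_{2}(z) = z +\sum_{j} \frac{a_{j}^{\prime}}{z -\zeta_{j}}, \qquad a_{j}^{\prime} = \frac{1}{2 \pi i} \int_{\Gamma} h(x) L_{j}(x) \frac{Q_{2}(\zeta_{j})}{Q_{2}(x)} \, dx . \]
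Each $x \in \Gamma$ is at distance $\lesssim n^{1.47}$ from the new arc $I$, so $L_{j}(x)$ is bounded and $\lvert \zeta_{j} -x \rvert \lesssim n^{1.5}$. All the roots of $Q_{2}$ are at distance $\gtrsim n^{1.6}$ from $x$, except for at most one, which is at distance $\gtrsim n^{1.47}$. As $k \leq n^{\eps}$, we get $\lvert Q_{2}(\zeta_{j})/Q_{2}(x) \rvert \lesssim n^{0.03}$. Therefore
\[ \lvert a_{j}^{\prime} \rvert \lesssim n^{1.46 +0.78 +0.03} = n^{2.27} . \]
Normalize $\varphi_{2}$ by an affine map and conjugate $\psi_{2}$ by the same map. This multiplies the residues by a bounded factor, so they are less than $(n^{\prime})^{2.3}$. The round is complete.

\emph{Step 4: the limit.} As the rounds proceed, $s$ converges termwise to some $\tilde{t}$, and $\varphi_{1}$ converges to a straightening $\varphi_{\infty}$ of $G_{\tilde{t}}$. The maps $\varphi_{1} \circ \varphi^{-1}$ are conformal on a fixed neighborhood of the roots of $Q$. Also, $\psi_{1} -\psi_{1}(0) \to \id$, since $\lvert \psi_{1}^{\prime} -1 \rvert \lesssim n^{-1.7}$ on any given compact set. Evaluating~\eqref{eq:invariant} at two distinct roots, we see that $A -\psi_{1}(0)$ converges to an invertible affine map $A_{\infty}$. Then $\tilde{\varphi} = A_{\infty}^{-1} \circ \varphi_{\infty}$ satisfies the first congruence. The second follows because $G_{\tilde{t}} = G_{t}$ near the nodes.
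\end{proof}

\begin{remark}
\label{remark:close}
The map $\tilde{\varphi} \circ \varphi^{-1}$ is uniformly quasiconformal, and it is conformal on $D(0, N^{2}/C)$. Suppose that $N \to \infty$ and that $\psi(a) \to a$ at two given distinct roots $a$ of $Q$. Then $\tilde{\varphi} \circ \varphi^{-1} \to \id$ by compactness, so $\tilde{f}$ is as close to $f$ as we wish, uniformly in $t$.
\end{remark}

\begin{lemma}
\label{lemma:flexible}
Let $f \in \X$ and $l, R \geq 1$. For each entire map $\theta$ close enough to $\id$ and each set $A \subset D(0, R)$ with at most $l$ points, there is $\tilde{f} \in \X$ that agrees with $f \circ \theta$ to first order on $A$. Moreover, $\tilde{f} \to f$ as $\theta \to \id$. This holds uniformly in $A$, and uniformly under small changes of $P$, $\delta$ and $\varphi$ when $t = 0$.
\end{lemma}

\begin{proof}
Let $Q$ have double roots at the points of $\theta(A) \cup \lbrace 0, 1 \rbrace$. It is $N$-separated for all large $N$. Fix such an $N$, and apply~\eqref{eq:residue} to $h = \theta^{-1} -\id$, with the inverse branch close to $\id$ and with poles $\varphi(m^{2})$, $m \in Y_{N}$. Writing the sum of residues as an integral over $\partial D(0, R +2)$, we see that the $a_{j}$ tend to $0$ uniformly as $\theta \to \id$. So $\theta^{-1}$ is congruent to an $(N, \varphi)$-small map when $\theta$ is close to $\id$. Apply Lemma~\ref{lemma:interp} and Remark~\ref{remark:close}, letting $N \to \infty$ slowly as $\theta \to \id$. The construction of $(\tilde{t}, \tilde{\varphi})$ does not involve $P$, and its constants are locally uniform in $\delta$ and $\varphi$.
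\end{proof}

\subsection{Adjustment of images, preimages and cycles}

We now adapt the recursion of~\cite{BGH} to perturbations by precomposition.

\begin{lemma}
\label{lemma:move}
Let $f \in \X$, let $Z$ be finite, and let $x_{1}, \dotsc, x_{l}$ be distinct points outside $Z$. If each $\tilde{x}_{j}$ is close enough to $x_{j}$ and each $y_{j}$ is close enough to $f(x_{j})$, there is $\tilde{f} \in \X$ close to $f$ that agrees with $f$ to first order on $Z$ and satisfies $\tilde{f}(\tilde{x}_{j}) = y_{j}$. If no $x_{j}$ is critical, each $\tilde{f}^{\prime}(\tilde{x}_{j})$ can also be prescribed near $f^{\prime}(x_{j})$.
\end{lemma}

\begin{proof}
As $f$ is open, $y_{j} = f(x_{j}^{\prime})$ with $x_{j}^{\prime}$ near $x_{j}$. Hermite interpolation gives a polynomial $\theta$ near $\id$ that agrees with $\id$ to first order on $Z$ and sends $\tilde{x}_{j}$ to $x_{j}^{\prime}$ with any given derivative near $1$. Apply Lemma~\ref{lemma:flexible}.
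\end{proof}

A pair $(f, Z)$ is \emph{admissible} if $f \in \X$, $Z \subset E$ is finite, $f(Z) \subset E$, and the cycles of $f$ contained in $Z$ have their multipliers in $\Lambda$. It is \emph{invariant} if also $f(Z) \subseteq Z$. A \emph{refinement} of $(f, Z)$ is an admissible pair $(\tilde{f}, \tilde{Z})$ such that $Z \subseteq \tilde{Z}$ and $\tilde{f}$ agrees with $f$ to first order on $Z$.

\begin{lemma}
\label{lemma:tasks}
Let $(f, Z)$ be admissible, $e \in E$, $p \geq 1$, and let $\Delta$ be an open disk. Each of the following is achieved by a refinement with $\tilde{f}$ arbitrarily close to $f$.
\begin{itemize}
\item[(a)] The point $e$ lies in $\tilde{Z}$.
\item[(b)] If $e \in Z \cap f(\Delta)$, then $e \in \tilde{f}(\Delta \cap \tilde{Z})$.
\item[(c)] If $f^{\circ p}$ has a fixed point in $\Delta$, then $\tilde{Z}$ contains a cycle of $\tilde{f}$ that meets $\Delta$ and has period dividing $p$.
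\end{itemize}
In \textup{(b)} and \textup{(c)}, the refinement is invariant if $(f, Z)$ is.
\end{lemma}

\begin{proof}
For (a), if $e \notin Z$, use Lemma~\ref{lemma:move} to send $e$ to a point of $E \setminus (Z \cup \lbrace e \rbrace)$, and add $e$ to $Z$. For (b), let $x \in \Delta$ satisfy $f(x) = e$. If $x \notin Z$, choose $\tilde{x} \in E \setminus (Z \cup f(Z))$ near $x$, send it to $e$, and add it to $Z$. In both cases, $\tilde{Z}$ contains no new cycle.

For (c), let $\Omega$ be a cycle meeting $\Delta$, of period $q$ dividing $p$. We may assume that it contains a point $\omega \notin Z$. We first move the cycle off $Z$ and off the critical points. Let $V$ be a polynomial with $V(\omega) = 1$ that has multiple roots at the points of $(Z \cup \Omega) \setminus \lbrace \omega \rbrace$. Set $\theta = \id +\lambda V$ and $F = f \circ \theta$, with $\lambda \neq 0$ small. Then $F(\omega) \neq f(\omega)$, and each $x \in \Omega \setminus \lbrace \omega \rbrace$ is the only solution of $F = f(x)$ in a fixed neighborhood of $x$. By induction, $F^{\circ j}(\omega) \neq f^{\circ j}(\omega)$ for $1 \leq j \leq q$.

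By Hurwitz's theorem, $F$ has a cycle $\Omega^{\prime}$ of period $q$ near $\Omega$. If $\Omega^{\prime}$ met $\Omega$, it would contain $\omega$, contradicting $F^{\circ q}(\omega) \neq \omega$. So $\Omega^{\prime}$ is disjoint from $\Omega$, and hence from $Z$. It contains no critical point, because $F$ maps its critical points near $\Omega$ into $\Omega$. By Lemma~\ref{lemma:flexible}, some map of $\X$ near $f$ agrees with $F$ to first order on $Z \cup \Omega^{\prime}$. Finally, use Lemma~\ref{lemma:move} to move $\Omega^{\prime}$ into $E$ and its multiplier into $\Lambda$, and add the resulting cycle to $Z$.
\end{proof}

\subsection{Approximation}

It remains to find data~\eqref{eq:data} near a given map. The first half of the next proof is the classical truncation of a line complex; compare~\cite{MPR}.

\begin{lemma}
\label{lemma:approx}
Let $S$ be finite with at least two points, and let $f_{0}$ be a transcendental entire map with singular values in $S$. Then $f_{0}$ is a limit of maps
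\begin{equation}
\label{eq:base}
F = p \circ h \circ B, \qquad h(x) = a +(c -a) \sin^{8}(\pi \sqrt{x}),
\end{equation}
where $B$ is affine, $p$ is a polynomial with critical values in $S$, and $a, b, c \in p^{-1}(S)$ are distinct points with $(b -a)/(c -a) \to 0$.
\end{lemma}

Such a map $F$ belongs to the family $\X$, with $t = 0$ and $\varphi = B^{-1}$, for
\[ P(z) = p\left( a +(c -a) \frac{(1 -z)^{4}}{16} \right), \qquad \delta^{4} = 16 \, \frac{b -a}{c -a} . \]
These data satisfy~\eqref{eq:data} once $(b -a)/(c -a)$ is small.

\begin{proof}
Cut $\C$ along disjoint parallel rays issuing from the points of $S$. Call \emph{sheets} the components of the preimage of the cut plane under $f_{0}$. Turning around $s \in S$ induces a permutation $\sigma_{s}$ of the sheets. Join each sheet to the orbit of $\sigma_{s}$ containing it, for each $s$. This gives a connected bipartite graph.

The graph is a tree. Indeed, let $K$ consist of small closed disks around the points of $S$, together with a star of arcs joining them to a base point in the cut plane. A circuit in the graph would give a Jordan curve in $f_{0}^{-1}(K)$ containing a lift of one of these arcs. As $\C \setminus K$ is connected, $f_{0}$ would map the interior of the curve into $K$. Near that lift, this contradicts the openness of $f_{0}$.

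Given $R$, choose finitely many sheets, say $d$, that include all those whose closure meets $\overline{D(0, R)}$ and that form a subtree together with the adjacent orbits. Let $\sigma_{s}^{\prime}$ permute cyclically, in the induced order, the chosen sheets in each orbit of $\sigma_{s}$. If $\sigma_{s}^{\prime}$ has $c_{s}$ cycles, counting the edges of the subtree gives $\sum_{s} (d -c_{s}) = d -1$. By the Riemann--Hurwitz formula, the branched covering of the sphere with monodromy $(\sigma_{s}^{\prime})$ has genus $0$ and a single pole. So it is a polynomial $p$ with critical values in $S$. The gluings met by $D(0, R)$ are unchanged, so $f_{0} = p \circ \iota$ on $D(0, R)$ with $\iota$ univalent. Normalize $p$ so that $\iota(0) = 0$ and $\iota^{\prime}(0) = 1$. By Koebe's theorem, $\iota \to \id$ and $p \to f_{0}$ as $R \to \infty$.

By Picard's theorem, $f_{0}^{-1}(S)$ is unbounded. By Hurwitz's theorem, we can thus choose distinct $a, b, c \in p^{-1}(S)$ with $a, c \to \infty$ and $(b -a)/(c -a) \to 0$. The singular values of $h$ are $a$ and $c$, so $h$ has a univalent inverse branch on $D(0, \min \lbrace \lvert a \rvert, \lvert c \rvert \rbrace)$. Let $B$ be the affine map tangent to this branch at $0$. Then $h \circ B \to \id$, again by Koebe's theorem.
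\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:speiser}]
By Lemma~\ref{lemma:approx}, it suffices to approximate a map $F \in \X$. List the tasks (a), (b) and (c) of Lemma~\ref{lemma:tasks}, for all $e \in E$, all $p \geq 1$ and all disks $\Delta$ in a countable basis of $\C$, so that each appears infinitely often. Starting from $(F, \varnothing)$, perform them in turn to obtain successive refinements $(f_{n}, Z_{n})$. With small enough perturbations, $f_{n}$ converges to a map $f$ as in Lemma~\ref{lemma:family}, as close to $F$ as we wish. It has order $1/2$, its singular values lie in $S$, and it agrees with $f_{n}$ to first order on $Z_{n}$.

By (a), $\bigcup Z_{n} = E$, and so $f(E) \subseteq E$. Suppose that $f(x) = e \in E$. Take a basic disk $\Delta \ni x$ containing no other preimage of $e$. For large $n$, we have $e \in Z_{n} \cap f_{n}(\Delta)$. By (b), $f$ maps a point of $\Delta \cap E$ to $e$, and this point is $x$. Likewise, suppose that $f^{\circ p}(x) = x$, and take $\Delta \ni x$ containing no other fixed point of $f^{\circ p}$. For large $n$, the map $f_{n}^{\circ p}$ has a fixed point in $\Delta$. By (c), the cycle of $x$ lies in some $Z_{n}$, so it lies in $E$ and its multiplier lies in $\Lambda$.
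\end{proof}

\section{Proof of Theorem~\ref{theorem:exact}}
\label{section:exact}

We shall run the same recursion with invariant pairs only. For this, we need an invariant pair to start from, and an invariant version of task (a).

\subsection{Adjustment of the postsingular set}

The first point is handled with Thurston's pullback argument~\cite{DH}; see also~\cite{MPR}.

\begin{lemma}
\label{lemma:start}
Let $f_{0}$ be as in Theorem~\ref{theorem:exact}, with postsingular set $Z_{0}$. There are a set $S \subset E$ with $\# S = \# Z_{0}$, data~\eqref{eq:data}, and $f \in \X$ arbitrarily close to $f_{0}$, such that $(f, S)$ is admissible and invariant.
\end{lemma}

\begin{proof}
A transcendental entire map with a single singular value omits it, so $\# Z_{0} \geq 2$. After an affine change of coordinate, $0, 1 \in Z_{0}$. Let $F_{n} \to f_{0}$, $n \geq 1$, be given by Lemma~\ref{lemma:approx} for the set $Z_{0}$. For each $z \in Z_{0}$, choose $z_{n} \to z$ with $F_{n}(z_{n}) = f_{0}(z)$. Adjusting $B$, we may assume that $z_{n} = z$ for $z \in \lbrace 0, 1 \rbrace$. Also set $F_{0} = f_{0}$ and $z_{0} = z$.

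For $\zeta = (\zeta_{z})_{z \in Z_{0}}$ near $\zeta^{0} = (z)_{z \in Z_{0}}$, define $\omega_{\zeta} = \id +\sum_{z} (\zeta_{z} -z) b_{z}$, where the $b_{z}$ are smooth bump functions with disjoint supports and $b_{z}(z) = 1$. Let $\eta_{n, \zeta}$ be the quasiconformal map fixing $0$ and $1$ for which $F_{n, \zeta} = \omega_{\zeta} \circ F_{n} \circ \eta_{n, \zeta}^{-1}$ is entire. Then $F_{n, \zeta}$ sends $\eta_{n, \zeta}(z_{n})$ to $\zeta_{f_{0}(z)}$. On the slice $\zeta_{0} = 0$, $\zeta_{1} = 1$, consider the holomorphic maps
\[ \Sigma_{n}(\zeta) = \left( \eta_{n, \zeta}(z_{n}) \right)_{z \in Z_{0}} . \]
They converge to $\Sigma_{0}$, because the Beltrami coefficients converge almost everywhere.

We have $\Sigma_{0}(\zeta^{0}) = \zeta^{0}$. By the variational formula of~\cite{AB}, the transpose of the derivative of $\Sigma_{0}$ at $\zeta^{0}$ is the pushforward $(f_{0})_{*}$ on integrable holomorphic quadratic differentials on $\C \setminus Z_{0}$. Suppose that $(f_{0})_{*} q = q \neq 0$. Equality in the triangle inequality forces the meromorphic function $q/f_{0}^{*} q$ to be positive almost everywhere, hence constant. This is impossible, since $f_{0}$ has infinite degree and so $f_{0}^{*} q$ is not integrable. Thus $1$ is not an eigenvalue, and for large $n$ the map $\Sigma_{n}$ has a fixed point $\zeta^{n}$, with $\zeta^{n} \to \zeta^{0}$. In particular, $F_{n, \zeta^{n}} \to f_{0}$.

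Fix a large $n$. The maps $F_{n, \zeta}$ still have the form~\eqref{eq:base}, with data depending continuously on $\zeta$. Indeed, $\omega_{\zeta} \circ p = p_{\zeta} \circ \omega_{\zeta}^{\prime}$ with $p_{\zeta}$ a polynomial and $\omega_{\zeta}^{\prime}$ a normalized quasiconformal map. Replace $a, b, c$ by their images under $\omega_{\zeta}^{\prime}$; the ratio $(b -a)/(c -a)$ stays small by quasisymmetry. The map $\omega_{\zeta}^{\prime}$ is isotopic to an affine map relative to $\lbrace a, c \rbrace$. Lifting this isotopy by $h$ gives the form~\eqref{eq:base}, with the new $B^{-1}$ equal to $\eta_{n, \zeta} \circ B^{-1}$ at $0$ and $1$.

Now take $\zeta \in E^{Z_{0}}$ very close to $\zeta^{n}$, not necessarily in the slice, and set $S = \lbrace \zeta_{z} : z \in Z_{0} \rbrace$. Each $\eta_{n, \zeta}(z_{n})$ is then very close to $\zeta_{z}$. By the uniformity in Lemma~\ref{lemma:flexible}, some $f \in \X$ near $F_{n, \zeta}$ satisfies $f(\zeta_{z}) = \zeta_{f_{0}(z)}$ for all $z \in Z_{0}$. As $f_{0}$ has no periodic critical point, the periodic points of $f$ in $S$ are not critical. By Lemma~\ref{lemma:move}, we can move their multipliers into $\Lambda$ without changing $f \vert_{S}$.
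\end{proof}

From now on, $(f, Z)$ is an admissible invariant pair with $S \subseteq Z$, and $f$ is given by $(t, \varphi)$. Constants may also depend on $f \vert_{Z}$. The points $\alpha_{n} = \varphi\left( (n +1/2)^{2} \right)$ lie in $f^{-1}(Z)$, and $\lvert \alpha_{n} \rvert \asymp n^{2}$ for large $n$.

\subsection{An expanding metric}

We use an orbifold metric, as is usual for subhyperbolic maps (see~\cite{MB} for the transcendental case), and we modify it near infinity.

\begin{lemma}
\label{lemma:metric}
There are a conformal metric $\rho(z) \lvert dz \rvert$ and constants $\kappa > 1$, $r_{0} > 0$ such that
\begin{itemize}
\item[(i)] $\rho$ is positive and continuous off $Z$, $\rho(z) \asymp 1/\lvert z \rvert$ near $\infty$, and $\rho(z) \asymp \lvert z -a \rvert^{1/\nu(a) -1}$ near each $a \in Z$, for some integer $\nu(a) \geq 2$;
\item[(ii)] $f^{*} \rho \geq \kappa \rho$;
\item[(iii)] $f^{*} \rho(z) \geq C^{-1} \lvert z \rvert^{-1/2 -\eps} \geq \lvert z \rvert^{1/3} \rho(z)$ for $\lvert z \rvert \geq r_{0}$.
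\end{itemize}
Like $C$, the metric and the constants depend only on $P$, $\delta$, $f \vert_{Z}$ and a compact set containing $(\varphi(0), \varphi(1))$. The cycles in $Z$ are repelling.
\end{lemma}

\begin{proof}
Let $q = (2 \deg P +2)!$. For $a \in Z$ of preperiod $j \geq 0$, set $\nu(a) = q^{2 +\# Z -j}$, and set $\nu = 1$ off $Z$. The cycles in $Z$ contain no critical point, since $0 \notin \Lambda$. So $\tilde{\nu}(z) = \nu(f(z))/\deg_{z} f$ is a multiple of $\nu(z)$ for all $z$, and it is a multiple of $3$ on $f^{-1}(Z)$. Let $\sigma$ be the hyperbolic metric of the orbifold $(\C, \nu)$. Near $\infty$, we have $\sigma(z) \asymp 1/(\lvert z \rvert \log \lvert z \rvert)$. By Lemma~\ref{lemma:family}, $f \colon (\C, \tilde{\nu}) \to (\C, \nu)$ is an orbifold covering, so $f^{*} \sigma$ is the hyperbolic metric of $(\C, \tilde{\nu})$.

Every point is within bounded $\sigma$-distance of some $\alpha_{n} \notin Z$. Lift to the universal covering disk of $(\C, \nu)$. By the Schwarz lemma, the lift of $f^{*} \sigma$ dominates the metric of the disk with one cone point of order $3$, placed at any lift of $\alpha_{n}$. The ratio of this metric to the Poincar\'{e} metric exceeds $1$ and depends only on the distance to the cone point. Hence $f^{*} \sigma \geq \kappa \sigma$ with $\kappa > 1$.

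Next, let $z = \varphi(\xi^{2})$ be large, with $\Re \xi \geq 0$. Set $T = 1 +\lvert \Im \xi \rvert$, so that $T \asymp \log(2 +\lvert f(z) \rvert)$. Let $h_{1}$ and $h_{2}$ be the least elements of $\mathbb{Z} +1/2$ exceeding $\Re \xi +T$ and $\Re \xi +3 T$. The mutual distances of $\xi^{2}$, $h_{1}^{2}$ and $h_{2}^{2}$ are $\asymp \lvert \xi \rvert T$. Those of their images under $\varphi$ are therefore comparable to each other, and at most $C \lvert z \rvert^{1/2 +\eps} T$. Comparing with the plane with two cone points of order $3$, at $\varphi(h_{1}^{2})$ and $\varphi(h_{2}^{2})$, we get
\[ f^{*} \sigma(z) \geq \frac{1}{C \lvert z \rvert^{1/2 +\eps} \log(2 +\lvert f(z) \rvert)} . \]
Define $\rho(z) = \sigma(z) \log \max \lbrace \lvert z \rvert, r_{0} \rbrace$. For $r_{0}$ large, (i) and (iii) hold. Property (ii) follows from (iii) if $\lvert z \rvert \geq r_{0}$, and from $f^{*} \sigma \geq \kappa \sigma$ otherwise. The last assertion follows from (i) and (ii).
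\end{proof}

\subsection{Adjustment of fast orbits}

\begin{lemma}
\label{lemma:fast}
Suppose that $\lVert t \rVert \leq M$, and that $m_{0}$ is large enough in terms of $M$ and the constants above. Let $e \in \C$ satisfy
\begin{equation}
\label{eq:fast}
\left\lvert \varphi^{-1}\left( f^{\circ m}(e) \right) \right\rvert \geq (m +m_{0})^{4/\eps} \quad \text{for some } m \geq 0 .
\end{equation}
Then there is $\tilde{f} \in \X$ that agrees with $f$ to first order on $Z$ and under which the orbit of $e$ meets $Z$. It is arbitrarily close to $f$ if $m_{0}$ is large, uniformly in $t$.
\end{lemma}

\begin{proof}
Write $e_{j} = f^{\circ j}(e)$, take the least $m$ in~\eqref{eq:fast}, and let $N$ be the integer part of $\lvert \varphi^{-1}(e_{m}) \rvert^{1/2}$. In this proof, $\lesssim$ refers to $N$. We have $m +m_{0} \leq (N +1)^{\eps/2}$, and the minimality of $m$ gives
\begin{equation}
\label{eq:gap}
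\lvert \varphi^{-1}(e_{j}) \rvert \leq \left( 1 -\frac{1}{m +m_{0}} \right) (N +1)^{2} \leq N^{2} -N^{1.9} \quad \text{for } j < m .
\end{equation}

We first find a point $w_{0}$ near $e_{m}$ whose orbit soon meets $Z$. Let $l \geq 1$ be the least integer such that $\lvert e_{m +l} \rvert \geq N^{1.9}$ or $l \geq (\log N)^{2}$. We join $e_{m +l}$ by a path to a point $w_{l}$, chosen as follows.

\emph{Case 1: $\lvert e_{m +l} \rvert < N^{1.9}$.} Take for $w_{l}$ one of the points $\alpha_{n}$, with a path of bounded $\rho$-length.

\emph{Case 2: $\lvert e_{m +l} \rvert \geq N^{1.9}$.} Write $e_{m +l} = \varphi(\xi^{2})$ and $T = \lvert \xi \rvert \geq N^{0.95}/C$. Move $\xi$ vertically by $2 T^{0.7}$, away from the real axis. Near the resulting point, $f(\varphi(\xi^{2})) = P(\cos 2 \pi \xi)$ is asymptotic to an exponential function of $\xi$. So it maps a disk of large fixed radius onto a set containing a round annulus about $0$ of large modulus, and hence containing some $\alpha_{n}$. This gives $w_{l} = \varphi(\xi_{1}^{2})$ such that
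\[ f(w_{l}) \in f^{-1}(Z), \quad \lvert \xi_{1} -\xi \rvert \asymp T^{0.7}, \quad \lvert \Im \xi_{1} \rvert \geq T^{0.7}, \quad \lvert f(w_{l}) \rvert \geq \exp(T^{0.7}) . \]
In particular, $\xi_{1}^{2}$ lies in no disk $D(n^{2}, n^{1.6})$. By~\eqref{eq:holder}, the segment from $e_{m +l}$ to $w_{l}$ has $\rho$-length at most $T^{-0.29} \leq N^{-0.27}$.

Since $f$ has no finite asymptotic value, the path can be lifted successively to paths from $e_{m +j}$ to points $w_{j}$, for $j = l -1, \dotsc, 0$, with $f(w_{j}) = w_{j +1}$. Each lift divides the $\rho$-length by at least $\kappa$. In both cases, the path from $e_{m +1}$ to $w_{1}$ therefore has $\rho$-length at most $N^{-0.27}$. By Lemma~\ref{lemma:metric}(iii),
\begin{equation}
\label{eq:shift}
\lvert w_{0} -e_{m} \rvert \lesssim N^{0.73} .
\end{equation}
Moreover, $\lvert w_{j} \rvert \leq C N^{1.9}$ for $0 < j < l$, and also for $j = l$ in Case 1.

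Let $Q$ have double roots on $Z$ and simple roots at the other points among $e_{0}, \dotsc, e_{m -1}, w_{0}, \dotsc, w_{l}, f(w_{l})$. Its degree $k$ is at most $N^{\eps}$. By~\eqref{eq:gap} and the above, the only nodes that can lie in a disk $D(n^{2}, n^{1.6})$ with $n \geq N$ come from $w_{0}$ and, in Case 2, from $f(w_{l})$. These two are too far apart to share a disk. So $Q$ is $N$-separated.

Choose $\zeta_{1}, \dotsc, \zeta_{k}$ by Lemma~\ref{lemma:lagrange}, applied to $N$ and $\varphi$, and set
\[ \psi(z) = z +\sum_{j} \frac{a_{j}}{z -\zeta_{j}}, \qquad a_{j} = (w_{0} -e_{m}) L_{j}(w_{0}) \frac{Q(\zeta_{j})}{Q^{\prime}(w_{0})} . \]
By~\eqref{eq:residue}, $\psi(w_{0}) = e_{m}$ and $\psi \equiv \id$ modulo $Q(z)/(z -w_{0})$. We claim that $\psi$ is $(N, \varphi)$-small.

Suppose first that $\lvert e_{m +1} \rvert \leq \exp(N^{2 \eps})$. Then the square roots of $\varphi^{-1}(e_{m})$ have imaginary parts $\lesssim 1$ in modulus, so $\lvert w_{0} -\varphi(N^{2}) \rvert \lesssim N$. Hence $L_{j}(w_{0})$ is bounded and $\lvert \zeta_{j} -w_{0} \rvert \lesssim N^{1.5}$, while the other roots of $Q$ are at distance $\gtrsim N^{1.6}$ from $w_{0}$. Thus $\lvert Q(\zeta_{j})/Q^{\prime}(w_{0}) \rvert \lesssim N^{1.5}$, and~\eqref{eq:shift} gives $\lvert a_{j} \rvert \lesssim N^{2.23}$.

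Suppose now that $\lvert e_{m +1} \rvert > \exp(N^{2 \eps})$. Then we are in Case 2 with $l = 1$, and the bound $T^{-0.29}$ gives $\lvert w_{0} -e_{m} \rvert \leq \exp(-N^{2 \eps}/10)$. The $\zeta_{j}$ are at mutual distance at least $1$, the other roots of $Q$ are at distance at least $1$ from $w_{0}$, and $\lvert \zeta_{j} -w_{0} \rvert \leq C N^{2}$. So $\lvert a_{j} \rvert \leq N^{6 k} \exp(-N^{2 \eps}/10) \leq 1$. This proves the claim.

Lemma~\ref{lemma:interp} provides $\tilde{f}$ with $\tilde{f} \circ \psi \equiv f \bmod Q$. It agrees with $f$ to first order on $Z$. The orbit of $e$ under $\tilde{f}$ begins with $e_{0}, \dotsc, e_{m}, w_{1}, \dotsc, w_{l}, f(w_{l})$, and its next point lies in $Z$. The last assertion follows from Remark~\ref{remark:close}.
\end{proof}

\subsection{Adjustment of slow orbits}

For an orbit of polynomial growth, we need a perturbation whose effects along the orbit do not cancel. This is a uniqueness question for Wolff--Denjoy series, which play a similar role in Levin's work on transversality~\cite{L}. For bounded orbits, we use a theorem of Beurling, later sharpened by Sibilev.

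\begin{theorem}[{\cite{Be}, see also~\cite{S}}]
\label{theorem:beurling}
Let $(z_{j})_{j \geq 0}$ be a bounded sequence of distinct complex numbers, and suppose that $\limsup \lvert c_{j} \rvert^{1/j} < 1$. If $\sum_{j} c_{j} z_{j}^{l} = 0$ for all integers $l \geq 0$, then all the $c_{j}$ vanish.
\end{theorem}

For unbounded orbits, we use the extra expansion near infinity, together with a test polynomial modeled on Tur\'{a}n's power sum method.

\begin{lemma}
\label{lemma:moment}
Suppose that the orbit $e_{j} = f^{\circ j}(e)$ avoids $Z$ and that $\lvert e_{j} \rvert$ grows at most polynomially in $j$. Then there is a polynomial $V$, with multiple roots at all the points of $Z$, for which the series $\sum_{j \geq 0} V(e_{j})/(f^{\circ j})^{\prime}(e)$ converges absolutely to a nonzero number.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $e$. The orbit contains no critical point, since it avoids $S$. Let $d_{j}$ be the norm of the derivative of $f^{\circ j}$ at $e$ in the metric $\rho$. Then $d_{0} = 1$ and $d_{j +1} \geq \kappa d_{j}$, and $d_{j +1} \geq \lvert e_{j} \rvert^{1/3} d_{j}$ when $\lvert e_{j} \rvert \geq r_{0}$. Set $Q_{Z}(z) = \prod_{a \in Z} (z -a)^{2}$ and
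\[ c_{j} = \frac{Q_{Z}(e_{j})}{(f^{\circ j})^{\prime}(e)}, \quad \text{so that} \quad \lvert c_{j} \rvert = \frac{\lvert Q_{Z}(e_{j}) \rvert \rho(e_{j})}{\rho(e) d_{j}} . \]
The function $\lvert Q_{Z} \rvert \rho$ is locally bounded, and it is $\asymp \lvert z \rvert^{2 \# Z -1}$ near $\infty$. So $\lvert c_{j} \rvert \leq d_{j}^{-0.9}$ for large $j$, and the series converges absolutely for every $V = Q_{Z} H$ with $H$ a polynomial. We must find $H$ with $\sum c_{j} H(e_{j}) \neq 0$.

If the orbit is finite, take $H$ equal to $1$ at $e$ and to $0$ at its other points. The sum is $c_{0}$, or $c_{0}/(1 -1/\mu)$ if $e$ is periodic with multiplier $\mu$. If the orbit is infinite and bounded, apply Theorem~\ref{theorem:beurling}.

Suppose that the orbit is unbounded. The ratio $\log^{+} \lvert e_{j} \rvert/(\log d_{j})^{1/1000}$ tends to $0$. Take $m_{1}$ with $\lvert e_{m_{1}} \rvert$ very large, and let $m$ maximize this ratio over $j \geq m_{1}$. Set $r = \lvert e_{m} \rvert \geq \lvert e_{m_{1}} \rvert$ and $A = \log d_{m}$. Both $r$ and $A/\log r$ are as large as we wish, and
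\begin{equation}
\label{eq:record}
\log \lvert e_{j} \rvert \leq \left( \frac{\log d_{j}}{A} \right)^{1/1000} \log r \leq \left( 1 +\frac{\log d_{j}}{1000 A} \right) \log r \quad \text{for } j \geq m .
\end{equation}
Let $J$ be the set of $j$ with $\lvert e_{j} \rvert > r^{0.99}$ and $\log d_{j} \leq 100 A$. As $d_{j +1} \geq r^{0.33} d_{j}$ for $j \in J$, we have $\# J \leq l$, where $l = \lceil 310 A/\log r \rceil$.

Set $W(z) = \prod_{j \in J} (1 -z/e_{j})$. There is a circle $\gamma$ centered at $e_{m}$, with radius $s \in [r/8, r/4]$, on which $\lvert W \rvert \geq C^{-l}$. Indeed, the factors with $\lvert e_{j} \rvert \geq 2 r$ have modulus at least $3/8$ on $\gamma$. Each other factor has modulus at least $\bigl\lvert s -\lvert e_{j} -e_{m} \rvert \bigr\rvert/(2 r)$, and we choose $s$ by Chebyshev's lower bound for the maximum of a monic polynomial on an interval. For $z$ outside $\gamma$, define
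\[ H(z) = \frac{z^{l} W(z)}{2 \pi i} \int_{\gamma} \frac{dx}{x^{l} W(x) (z -x)} . \]
By the residue theorem, $H$ is a polynomial. For $j \in J$, the value $H(e_{j})$ is $1$ if $e_{j}$ is inside $\gamma$ and $0$ otherwise. We split $\sum c_{j} H(e_{j})$ into three parts.

The points inside $\gamma$ have modulus $\asymp r$, so their successive coefficients $c_{j}$ decrease by factors of at least $r^{1/3}/C$. Since $e_{m}$ is one of them and $m \in J$, the sum over $J$ has modulus at least $e^{-A}/C$.

For $\lvert z \rvert \leq r^{0.99}$, we have $\lvert H(z) \rvert \leq (C r^{-0.01})^{l} \leq e^{-3 A}$. So the terms with $\lvert e_{j} \rvert \leq r^{0.99}$ contribute $O(e^{-3 A})$.

The remaining terms have $\log d_{j} > 100 A$, and hence $j > m$. For $\lvert z \rvert \geq 2 r$, we have $\lvert H(z) \rvert \leq (C \lvert z \rvert/r^{0.99})^{2 l}$. By the maximum principle and~\eqref{eq:record},
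\[ \log \lvert H(e_{j}) \rvert \leq 6.3 A +0.63 \log d_{j} \leq 0.7 \log d_{j} . \]
So these terms contribute at most $\sum d_{j}^{-0.2} = O(e^{-20 A})$. The first part dominates, and the sum is nonzero.
\end{proof}

\begin{lemma}
\label{lemma:landing}
For every $e \in E$, the pair $(f, Z)$ has an invariant refinement $(\tilde{f}, \tilde{Z})$ with $e \in \tilde{Z}$ and with $\tilde{f}$ arbitrarily close to $f$.
\end{lemma}

\begin{proof}
It suffices to find a map of $\X$ near $f$ that agrees with $f$ to first order on $Z$ and under which the orbit of $e$ meets $Z$. Indeed, the points of this orbit that precede its entry into $Z$ are distinct. By Lemma~\ref{lemma:move}, we can move them into $E$, keeping $e$ in place, and add them to $Z$. This adds no cycle to $Z$.

Fix $m_{0}$ so large that Lemma~\ref{lemma:fast} applies with $M = \lVert t \rVert +1$, and yields a sufficiently small perturbation, for all maps near $f$ that agree with $f$ to first order on $Z$. We are done if the orbit $e_{j} = f^{\circ j}(e)$ meets $Z$ or satisfies~\eqref{eq:fast}. Otherwise it has polynomial growth, and Lemma~\ref{lemma:moment} provides a polynomial $V$. We use $V$ to make~\eqref{eq:fast} true.

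The orbit avoids $Z$, and the cycles in $Z$ are repelling. So there are infinitely many $n$ for which $e_{n}$ lies outside a fixed neighborhood of $Z$. For these $n$, Lemma~\ref{lemma:metric} shows that $\lvert (f^{\circ n})^{\prime}(e) \rvert$ is at least a constant times $\kappa^{n}$. Take such an $n$, very large, and set $N = \lceil \exp \sqrt{n} \rceil$. Define
\[ \zeta_{j} = \varphi\left( \left( N +j \lceil N^{0.47} \rceil \right)^{2} \right), \quad V_{N}(z) = V(z) \prod_{j = 0}^{\deg V} \left( 1 -\frac{z}{\zeta_{j}} \right)^{-1}, \quad \psi_{\lambda} = \id +\lambda V_{N} . \]
The function $V_{N}$ vanishes at $\infty$. Its residues, and its values on $D(0, 3 N)$, are bounded by a fixed power of $N$. So there is $b$, independent of $n$, such that for $\lvert \lambda \rvert < N^{-b}$ the residues of $\psi_{\lambda}$ have modulus at most $1$ and $\lvert \psi_{\lambda} -\id \rvert \leq 1$ on $D(0, 3 N)$. Then $\psi_{\lambda}$ has an inverse branch close to $\id$ on $D(0, N)$.

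Let $e_{j}(\lambda)$ be the orbit of $e$ under $f \circ \psi_{\lambda}^{-1}$, up to its first exit from $D(0, N)$. Suppose that $\lvert e_{j}(\lambda) \rvert < N$ for all $j \leq n$ and all $\lvert \lambda \rvert < N^{-b}$. Cauchy's estimate gives $\lvert e_{n}^{\prime}(0) \rvert \leq N^{b +1} = \exp O(\sqrt{n})$. On the other hand,
\[ e_{n}^{\prime}(0) = -(f^{\circ n})^{\prime}(e) \sum_{j < n} \frac{V_{N}(e_{j})}{(f^{\circ j})^{\prime}(e)} . \]
By polynomial growth, $V_{N}(e_{j}) = V(e_{j}) (1 +o(1))$ uniformly for $j < n$. So the sum tends to the nonzero limit of Lemma~\ref{lemma:moment}, and $e_{n}^{\prime}(0)$ grows exponentially. This is a contradiction.

Hence there are $\lambda$ and a first index $m \leq n$ with $\lvert e_{m}(\lambda) \rvert \geq N$. Let $Q$ have double roots on $Z$ and simple roots at the other points $\psi_{\lambda}^{-1}(e_{j}(\lambda))$, $j < m$. It has degree $O(\log^{2} N)$ and its roots lie in $D(0, 2 N)$. So $Q$ is $N$-separated and $\psi_{\lambda}$ is $(N, \varphi)$-small. By Lemma~\ref{lemma:interp} and Remark~\ref{remark:close}, there is $f_{1} \in \X$ near $f$, given by a pair $(t^{1}, \varphi_{1})$ with $\lVert t^{1} \rVert \leq M$, that agrees with $f$ to first order on $Z$ and satisfies $f_{1}^{\circ m}(e) = e_{m}(\lambda)$. For large $n$,
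\[ \left\lvert \varphi_{1}^{-1}\left( f_{1}^{\circ m}(e) \right) \right\rvert \geq N/C \geq (n +m_{0})^{4/\eps} . \]
Thus $f_{1}$ satisfies~\eqref{eq:fast}, and Lemma~\ref{lemma:fast} completes the proof.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:exact}]
Start from the invariant pair of Lemma~\ref{lemma:start}. Run the recursion from the proof of Theorem~\ref{theorem:speiser}, using Lemma~\ref{lemma:landing} for the tasks (a). All the pairs $(f_{n}, Z_{n})$ are then invariant. As before, the limit $f$ is arbitrarily close to $f_{0}$, has order $1/2$, has its singular values in $S$, and satisfies~\eqref{eq:star}.

Since $f(S) \subseteq S$, the postsingular set of $f$ is contained in $S$, which has as many points as the postsingular set of $f_{0}$. Since $0 \notin \Lambda$, the map $f$ has no superattracting cycle, so its Julia set is $\C$~\cite{EL}. By~\eqref{eq:star}, every preperiodic point of $f$ lies in $E$. Conversely, every point of $E$ lies in one of the finite $f$-invariant sets $Z_{n}$, and is therefore preperiodic.
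\end{proof}

\end{document}
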